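# A classification of the Λ-coalescents obtained by pruning a random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Some β-coalescents can be built by throwing Poisson marks on a random tree and merging the individuals that lie above a mark. We determine which Λ-coalescents can be built in this way, up to a time change, when the tree is arbitrary. Without dust, they are those that come down from infinity, Kingman's excepted. With dust, Λ must either be purely atomic with an arithmetic set of atoms, or be equivalent to Lebesgue measure with asymptotically self-similar small mergers. These conditions are also sufficient. The construction is exact, except for coalescents with dust and infinitely many mergers in finite time. For these it holds up to an arbitrarily small atom at 1 and an arbitrarily small equivalent change of law.

## 1. Introduction

Let $\Lambda$ be a non-zero finite measure on $[0,1]$. The $\Lambda$-coalescent of Pitman [12] and Sagitov [14] starts from the partition of $\mathbb N=\{1,2,\dots\}$ into singletons. When its restriction to a finite set has $b$ blocks, any $k\ge2$ of them merge at rate
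$$\lambda_{b,k}=\int_{[0,1]}u^{k-2}(1-u)^{b-k}\,\Lambda(du).$$
We set
$$\kappa=\Lambda(\{1\}),\qquad \nu(du)=u^{-2}\mathbf 1_{(0,1)}(u)\,\Lambda(du).$$
The atom $\kappa$ merges all the blocks at an independent exponential time. By [12], the coalescent has *dust* (singletons at positive times) if and only if $\Lambda(\{0\})=0$ and $\int u\,\nu(du)<\infty$. If $\kappa=0$, it either comes down from infinity or keeps infinitely many blocks forever; see [15] for the criterion.

Abraham and Delmas obtained the $\beta(3/2,1/2)$-coalescent by pruning uniform binary trees and Aldous's continuum random tree [1]. They then obtained the $\beta(1+\gamma,1-\gamma)$-coalescents, $1/2\le\gamma<1$, from stable trees [2]. A related operation, in which the removed subtree also merges with the vertex below the cut, gives the Bolthausen–Sznitman coalescent [8] and the arcsine coalescent [13]. Each of these results rests on exact formulae for one family of trees.

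Our aim is to find all the coalescents that pruning can produce. We assume no branching property or self-similarity for the tree.

### 1.1. Pruning of a random tree

By a *tree* we mean a rooted real tree with a sequence $X_1,X_2,\dots$ of paths issued from the root. The paths may have infinite length, but $X_i\cap X_j$ must have finite positive length for $i\ne j$. In [1], $X_i$ is the ancestral line of the $i$-th sampled leaf. Only the union of the segments $X_i\cap X_j$ matters, so a random tree is specified by the random array of their lengths.

Given the tree, let $M$ be a Poisson measure of *marks* $(\theta,x)$ with intensity $d\theta\,\ell(dx)$, where $\ell$ is the length measure on this union. Let $\theta_{ij}$ be the time of the first mark on $X_i\cap X_j$. The *pruning* puts $i$ and $j$ in the same block from time $\theta_{ij}$ on. Marks on nodes, as in [2], are covered by stretching each node into an edge.

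The *ranked genealogy* $R$ of a coalescent process records the relative order of all its pairwise coalescence times. We denote its law by $P_\Lambda$ for the $\Lambda$-coalescent and by $Q$ for the pruning. We write $\sim$ for mutual absolute continuity. We call $\Lambda$

- *prunable* if $Q=P_\Lambda$ for some random tree;
- *weakly prunable* if $Q\sim P_{\Lambda+c\delta_1}$ for some random tree and some $c\ge0$.

Prunability means that the $\Lambda$-coalescent is a time change of the pruning which skips no merger. Indeed, if $Q=P_\Lambda$, draw the coalescence times $\tau_{ij}$ of the $\Lambda$-coalescent from their conditional law given $R$. These times are either locally finite in $(0,\infty)$ or dense before absorption. Hence the pruning at time $\sup\{\theta_{ij}:\tau_{ij}\le t\}$ equals the $\Lambda$-coalescent at time $t$.

### 1.2. Main results

For $u,y\in(0,1)$, set
$$S(u,y)=\Big((1-u)y,\ \frac{u}{1-y+uy}\Big),\qquad V(u,y)=u+y-uy.$$
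The map $S$ is an involution of $(0,1)^2$. We consider three classes of measures.

**(A)** The $(\Lambda-\kappa\delta_1)$-coalescent comes down from infinity, and $\nu\neq0$.

**(B)** $\Lambda(\{0\})=0$, $\nu$ is finite and purely atomic, and its possibly empty set of atoms $D$ satisfies $S(D^2)\subset D^2$ and $V(D^2)\subset D$.

**(C)** $\Lambda(\{0\})=0$ and $\nu$ is equivalent to Lebesgue measure on $(0,1)$. Moreover, the density $f$ of the image of $\nu$ by $u\mapsto\log((1-u)/u)$ satisfies
$$\sqrt f-G\in L^2(0,\infty), \tag{H}$$
where either $G(x)=c\,e^{\alpha x/2}$ with $c>0$ and $0<\alpha<1$, or $G$ is absolutely continuous with $G'\in L^2(0,\infty)$. In the second case we set $\alpha=0$.

For $\alpha>0$, condition (H) reads $\int_0^{1/2}(\sqrt{d\nu/du}-c\,u^{-(1+\alpha)/2})^2du<\infty$. It holds trivially when $\nu$ is finite. The coalescents of [1, 2] correspond to $f(x)=e^{\alpha x}$ with $0<\alpha\le1/2$.

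**Theorem 1.1.** *The measure $\Lambda$ is weakly prunable if and only if it belongs to one of the classes (A), (B), (C).*

The converse part holds in a stronger form.

**Theorem 1.2.**

(i) *If $\Lambda$ is in class (A) or (B), or in class (C) with $\nu$ finite, then $\Lambda$ is prunable.*

(ii) *If $\Lambda$ is in class (C) and $\kappa>0$, then for every $\varepsilon>0$ there is a random tree such that $Q\sim P_\Lambda$ and $\|Q-P_\Lambda\|_{TV}\le\varepsilon$.*

Thus the classification is exact when there is no dust and when $\nu$ is finite. In class (C) with $\kappa=0$, part (ii) applies to $\Lambda+c\delta_1$, whose coalescent differs from that of $\Lambda$ on $[0,t]$ with probability at most $ct$. We do not determine which measures of class (C) with $\nu$ infinite are exactly prunable.

### 1.3. Examples and related ideas

Kingman's coalescent and the Bolthausen–Sznitman coalescent are not weakly prunable. Neither is a coalescent with dust for which $\nu$ has a singular continuous part, or both an atom and a density. The choices $\nu=\delta_{1/2}$ and $\nu=\mathbf 1_{(0,1/2)}(u)\,du$ are also excluded.

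On the other hand, a finite atomic $\nu$ is prunable if its atoms are all the rationals of $(0,1)$, or all those with even numerator in lowest terms.

The measure $\Lambda(du)=u^{1-\alpha}\log(e/u)^\gamma du$ is weakly prunable exactly when $\gamma=0$ if $0<\alpha<1$, and exactly when $\gamma<1$ if $\alpha=0$. So a logarithmic correction to the measure of [1] rules out every tree.

Two earlier rigidity results are close in spirit. Among continuous-state branching processes, only the stable ones have a time-changed $\Lambda$-coalescent as genealogy [7]. Invariance under size-biased permutation forces beta factors in a stick-breaking scheme with i.i.d. factors [11]. Here we only have invariance of null sets. We exploit it through a qualitative analogue of entropic sumset inequalities (compare [16]) and a theorem of Mackey [10].

Section 2 contains the basic tools. Section 3 proves Theorem 1.2 (i) and settles the case without dust. Sections 4 and 5 show that (B) or (C) is necessary when there is dust. Section 6 proves Theorem 1.2 (ii). The classes do not depend on $\kappa$, so for the necessity part we may assume that $Q\sim P$, where $P=P_\Lambda$.

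## 2. Mergers and marks

### 2.1. Moving the marks

In both models, the pairs with a given coalescence time form a *merger* $m$, which creates one block $B_m$. There are countably many mergers, and their order and blocks are functions of $R$. We call $m$ *final* if $B_m=\mathbb N$. In a pruning, a merger is caused by a mark $(\theta,x)$, and its block is $\{i:x\in X_i\}$.

**Lemma 2.1.** *Let $\mathcal E$ be an almost sure event for the tree and its marks. Almost surely:*

(a) *exchanging the positions of any two marks gives a configuration in $\mathcal E$;*

(b) *for any mark and Lebesgue-almost every $\theta$, changing its time to $\theta$ gives a configuration in $\mathcal E$.*

*Proof.* By the Mecke formula, adding one or two points to $M$ gives a configuration in $\mathcal E$ for almost every choice of these points. By the same formula, the expected number of bad pairs in (a) is the integral of
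$$\mathbb P\big(M+\delta_{(\theta_1,x_2)}+\delta_{(\theta_2,x_1)}\notin\mathcal E\big)$$
against $d\theta_1\ell(dx_1)\,d\theta_2\ell(dx_2)$, given the tree. This integral vanishes. The proof of (b) is the same. ∎

The conclusion is again an almost sure event, so moves can be iterated. When $Q\sim P$, any $P$-almost sure property holds for the pruning after a move. This gives a new almost sure property of $R$ under $Q$, hence under $P$.

### 2.2. Coalescents with dust

Assume there is dust and $\nu\ne0$. The non-final mergers are the atoms $(t,u)$ of a Poisson measure with intensity $dt\,\nu(du)$, stopped at an independent exponential time of parameter $\kappa$. At such an atom each block takes part with probability $u$. We call $u$ the *size* of the merger. It is the proportion of the dust that the merger absorbs, so it is a function of $R$. Multiplying the probabilities $u$ and $1-u$ gives the following rule.

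> **(2.1)** Given the sizes and the order of the mergers, each integer, and each block created by a non-final merger, chooses independently the next merger in which it takes part. It chooses among the later mergers, with probability proportional to the mass of dust that they absorb.

Let $\eta(N)$ be the expected number of non-final mergers whose block has asymptotic frequency in $N$. Only the null sets of $\eta$ will matter.

Consider two non-final mergers $m$ and $m'$, with $m$ the earlier. The pair is *disjoint* if $B_m\cap B_{m'}=\emptyset$; otherwise $B_m\subset B_{m'}$ and it is *nested*. Its *type* is $(u,y)$, where $u$ is the size of $m$ and $y$ is the proportion of $B_{m'}$ in the dust just after $m$.

**Lemma 2.2.** *A Borel set $N\subset(0,1)^2$ is $\nu\otimes\eta$-null if and only if a.s. no disjoint pair has its type in $N$. The same holds for nested pairs. If $\nu$ is infinite, then $\eta$ has no atom.*

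*Proof.* After $m$, the blocks evolve as a new $\Lambda$-coalescent. Given $y$, the block $B_m$ ends up in $B_{m'}$ with probability $y$. So the expected number of disjoint pairs with type in $N$ is
$$\int_0^\infty e^{-\kappa t}dt\int_N(1-y)\,\nu(du)\,\eta(dy).$$
For nested pairs, replace $1-y$ by $y$.

The measure $\eta$ is a mixture of laws of $v\sigma+\sum_kp_k\epsilon_k$. Here $\sigma$ and $(p_k)$ are the dust mass and the block frequencies at a time $t>0$ before the final merger, and the $\epsilon_k$ are independent Bernoulli variables of parameter $v\in(0,1)$.

Given the sizes, the blocks created before $t$ survive until $t$ independently, each with probability at least $\sigma>0$. If $\nu$ is infinite, infinitely many $p_k$ are therefore positive, and the sum has no atom. ∎

## 3. Exact constructions and coalescents without dust

### 3.1. Proof of Theorem 1.2 (i)

We number the mergers by an initial segment of $\mathbb N$. We use chronological order in classes (B) and (C), and reverse chronological order in class (A).

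*Step 1: elementary moves.* An elementary move acts on two consecutive mergers. If their blocks are disjoint, it exchanges their order. If they are nested, it suppresses the earlier one. We claim that the image of $P$ by an elementary move at a given index is absolutely continuous with respect to $P$.

In class (A), consider the history up to the first time there are at most $n$ blocks. It has finitely many continuations. All of them have positive probability, because $\nu\ne0$ makes every $\lambda_{b,k}$ positive. For $n$ large the move leaves this history unchanged, and the claim follows.

In the other classes, let $u,y$ be the sizes of the two mergers, and suppose first that the later one is not final. If the blocks are disjoint, each block present beforehand joins the first or the second merger independently, with probabilities $u$ and $(1-u)y$. After the exchange we have two disjoint mergers with sizes $S(u,y)$, and with the conditional law that $P$ gives to such mergers. If the blocks are nested, the move leaves one merger of size $V(u,y)$.

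The partition after the two mergers is unchanged. The claim follows, since $S$ preserves the class of $\nu\otimes\nu$ and $V$ maps this measure to one that is $\ll\nu$. If the later merger is final, the move just makes it occur one step earlier, which has positive probability.

*Step 2: a tree adapted to $R$.* Give the $k$-th merger of $R$ an edge of length $r_k$. Let $X_i$ consist of the edges of the mergers whose block contains $i$.

For a finitely supported permutation $\pi$ of the indices, let $\Phi_\pi(R)$ be the genealogy obtained by cutting the edges in the order permuted by $\pi$. Sorting by adjacent transpositions shows that $\Phi_\pi(R)$ is reached from $R$ by finitely many elementary moves. There are countably many sequences of moves, so the image of $P$ by $\Phi_\pi$ has a density $D_\pi$ with respect to $P$.

Fix $b_\pi>0$ with $\sum_{\pi\neq\mathrm{id}}b_\pi\le1/4$. The first marks on the edges arrive at independent exponential times of parameters $r_k$. Call edge $k$ *misplaced* if its order relative to some edge $j<k$ is not the one it has in $R$.

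Choose $r_k=r_k(R)$ recursively, very small and summable in the chronological case, very large in the other. We can make the probability that edge $k$ is misplaced smaller than $2^{-k}$, and smaller than $b_\pi/(1+D_\pi(\Phi_\pi R))$ for each of the finitely many $\pi$ whose largest moved index is $k$.

By the Borel–Cantelli lemma, the edges are a.s. cut in a finitely permuted order. The probability $q_\pi(R)$ of the order $\pi$ satisfies
$$q_\pi(R)\le\frac{b_\pi}{1+D_\pi(\Phi_\pi R)}\quad(\pi\ne\mathrm{id}),\qquad q_{\mathrm{id}}(R)\ge\frac34 .$$

*Step 3: removing the error.* For $\varphi\in L^\infty(P)$, let $\mathcal K\varphi$ be the density with respect to $P$ of $\sum_{\pi\ne\mathrm{id}}(\Phi_\pi)_*(\varphi\, q_\pi P)$. The operator $\mathcal K$ is positive, and its norm is at most $1/4$ by Step 2.

Hence $\varphi\mapsto(1-\mathcal K\varphi)/q_{\mathrm{id}}$ is a contraction of $\{0\le\varphi\le4/3\}$. Its fixed point satisfies
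$$\sum_\pi(\Phi_\pi)_*(\varphi\, q_\pi P)=P.$$
In particular $\varphi P$ is a probability measure. Draw $R$ from $\varphi P$ and build its tree. The pruning of this tree has law $P$. ∎

### 3.2. Two obstructions

**Proposition 3.1.** *If there is no dust and $Q\sim P$, then $\Lambda$ is in class (A).*

*Proof.* In a pruning, let $m$ be a non-final merger caused by a mark at $x$, and let $i\in B_m$. For $j\notin B_m$, the time $\theta_{ij}$ is that of a mark between the root and $x$. This segment has finite length, so $\inf_{j\notin B_m}\theta_{ij}$ is attained.

Suppose the $(\Lambda-\kappa\delta_1)$-coalescent stays infinite. Let $m$ be the merger of 1 and 2, which is non-final with positive probability. The infinitely many blocks present after $m$ then perform a coalescent without dust. So $B_m$ takes part in mergers at arbitrarily small later times, and $\inf_{j\notin B_m}\tau_{1j}$ is not attained. This is a contradiction.

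Suppose now that $\nu=0$. Then $\Lambda(\{0\})>0$, and all non-final mergers are binary. Take such a merger and three elements of its block. Move its mark to a time before any two of them coalesce. This creates a non-final merger of at least three blocks, contradicting Lemma 2.1 (b). ∎

The first argument also shows that class (A) requires paths of infinite length: on a path of finite length, $\inf_j\theta_{ij}$ is always attained.

## 4. The measure class of ν

In this section and the next, we assume that there is dust, that $\nu\ne0$ and that $Q\sim P$.

**Proposition 4.1.** *Either $\Lambda$ is in class (B), or $\nu$ is equivalent to Lebesgue measure and $\eta$ is absolutely continuous.*

We first derive an invariance property.

**Lemma 4.2.** *The map $S$ preserves the class of $\nu\otimes\eta$, and the image of $\nu\otimes\eta$ by $V$ is $\ll\nu$. If $\nu$ is finite, then $\eta\sim\nu$.*

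*Proof.* Take a pair $(m,m')$ of type $(u,y)$, caused by marks $(\theta_1,x_1)$ and $(\theta_2,x_2)$. Exchange their positions. Nothing changes before $\theta_1$, and at time $\theta_1$ the block $B_{m'}$ is now created.

If the pair is nested, this merger is non-final and has size $V(u,y)$. By Lemma 2.1, $V(u,y)$ a.s. avoids any given $\nu$-null set. Lemma 2.2 gives the assertion on $V$.

If the pair is disjoint, the new merger has size $(1-u)y$. The proportion of $B_m$ in the remaining dust is $u/(1-(1-u)y)$. Choose $i,j\in B_m$ that are singletons before $\theta_1$. In the new configuration, the first mark on $X_i\cap X_j$ comes strictly after $\theta_1$. Move the mark at $x_1$ to almost any time between $\theta_1$ and this first mark. It then creates $B_m$, and we get a disjoint pair of type $S(u,y)$.

By Lemmas 2.1 and 2.2, $S^{-1}(N)$ is $\nu\otimes\eta$-null whenever $N$ is. Since $S$ is an involution, it preserves the class.

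If $\nu$ is finite, there is a first merger, whose block has frequency equal to its size. Hence $\nu\ll\eta$. Moving the mark of a non-final merger $m$ before the first merger gives a merger whose size is the frequency of $B_m$. Hence $\eta\ll\nu$. ∎

**Lemma 4.3.** *Let $\nu,\eta$ be probability measures on $(0,1)$. Assume that $S$ preserves the class of $\nu\otimes\eta$, and that the image of $\nu\otimes\eta$ by $V$ is $\ll\nu$. Then either both measures are purely atomic, or $\eta$ is absolutely continuous and $\nu$ is equivalent to Lebesgue measure.*

*Proof.* Let $(U,Y)$ have law $\nu\otimes\eta$. Set $(U',Y')=S(U,Y)$ and $W=V(U,Y)$. Write $I(z,\varepsilon)=[z-\varepsilon,z+\varepsilon]$, and put
$$[Z]=\nu(I(Z,\varepsilon))\ \text{ for }Z=U,U',W,\qquad [Z]=\eta(I(Z,\varepsilon))\ \text{ for }Z=Y,Y'.$$
We write $A\lesssim B$ if $A/B$ is tight as $\varepsilon\to0$, and $A\asymp B$ if moreover $B\lesssim A$. These relations survive an absolutely continuous change of probability.

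*Step 1: typical intervals have comparable masses.* Let $Z$ have law $\chi$, and let $\chi'$ be a sub-probability measure. Cutting the line into cells of length $\varepsilon$ gives
$$\mathbb E\big[\chi'(I(Z,C\varepsilon))/\chi(I(Z,\varepsilon))\big]\le2C+3 .$$
Consequently
$$\chi'(I(Z,C\varepsilon))\lesssim\chi(I(Z,\varepsilon)). \tag{4.1}$$
This remains true if $C$ is a finite random variable and $\chi'$ is random and independent of $Z$.

Each of $U',Y'$ is a smooth function of $(U,Y)$ with non-vanishing partial derivatives. Freeze $U$, and pull $\nu$ back by $y\mapsto(1-U)y$. Then (4.1) gives $[U']\lesssim[Y]$. In the same way, $[U']\lesssim[U]$, $[Y']\lesssim[U]$ and $[Y']\lesssim[Y]$.

The law of $(U',Y')$ is equivalent to that of $(U,Y)$, and $S$ is an involution. So we may exchange primed and unprimed variables in these relations. This yields
$$[U]\lesssim[Y']\lesssim[Y]\lesssim[U']\lesssim[U].$$
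Since $U$ and $Y$ are independent, $[U]\asymp[Y]\asymp c_\varepsilon$, where $c_\varepsilon$ is a median of $[Y]$. The law of $W$ is $\ll\nu$, so $[W]\asymp c_\varepsilon$ as well.

*Step 2: quasi-invariance.* Consider the square $I(Y,\varepsilon)\times I(W,\varepsilon)$. For small $\varepsilon$, its mass under the law of $(Y,W)$ is at most $\eta(I(Y,\varepsilon))\,\nu(I(U,C\varepsilon))$, with $C=C(U,Y)$ finite. By (4.1) and Step 1, this is $\lesssim c_\varepsilon^2\asymp[Y][W]$.

The quantity $[Y][W]$ is the mass of the square under $\eta\otimes\nu$. By Besicovitch's differentiation theorem, the ratio of the two masses tends to infinity on the singular part. Hence the law of $(Y,W)$ is $\ll\eta\otimes\nu$. Similarly, the law of $(U,W)$ is $\ll\nu\otimes\nu$.

Let $\mu,\mu'$ be the images of $\nu,\eta$ by $u\mapsto-\log(1-u)$, which turns $V$ into addition. We have shown that
$$\delta_t*\mu\ll\mu\ \text{ for }\mu'\text{-a.e. }t,\qquad \delta_s*\mu'\ll\mu\ \text{ for }\mu\text{-a.e. }s. \tag{4.2}$$

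*Step 3: a group.* The semigroup $\Sigma=\{t>0:\delta_t*\mu\ll\mu\}$ carries $\mu'$. Let $\rho$ be the convolution of $\mu$ with its reflection. The set $\mathbb G=\{t\in\mathbb R:\delta_t*\rho\sim\rho\}$ is a Borel subgroup of $\mathbb R$. It contains $\Sigma$ because $\rho$ is symmetric. The second part of (4.2) gives $\mu'\ll\rho$, so $\rho(\mathbb G)>0$.

Mackey's theorem [10, Theorem 7.1] states that an analytic Borel group with a non-zero quasi-invariant measure has a second countable locally compact group topology generating its Borel sets. Apply it to $\mathbb G$. The inclusion into $\mathbb R$ is a Borel homomorphism, hence continuous, so $\mathbb G$ has no non-trivial compact subgroup. By the structure theorem for locally compact abelian groups, $\mathbb G$ has an open subgroup isomorphic to some $\mathbb R^d$. Thus $\mathbb G$ is countable or equal to $\mathbb R$.

If $\mathbb G$ is countable, then $\eta$ is purely atomic. So is $\nu$, because $U=Y'(1-Y)/(1-YY')$.

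If $\mathbb G=\mathbb R$, then $\rho$ is absolutely continuous, and so is $\eta$. The law of $U'=(1-U)Y$ is equivalent to $\nu$, so $\nu$ is absolutely continuous too.

It remains to see that its density is positive. The semigroup $\Sigma$ has positive Lebesgue measure, so it contains a half-line by Steinhaus's theorem. Hence the density of $\nu$ is a.e. positive near 1. The formula for $U'$ shows that it is a.e. positive near 0. The formula for $Y'$ then shows the same for the density of $\eta$. Therefore $\Sigma$ contains almost every small $t$, and so $\Sigma=(0,\infty)$. The density of $\nu$ is thus a.e. positive. ∎

*Proof of Proposition 4.1.* Apply Lemma 4.3 to probability measures equivalent to $\nu$ and $\eta$. In the atomic case, $\nu$ is finite by Lemma 2.2. Then $\eta\sim\nu$, and Lemma 4.2 says exactly that $\Lambda$ is in class (B). ∎

## 5. The small mergers

The next proposition completes the proof of the necessity part of Theorem 1.1.

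**Proposition 5.1.** *If $\nu$ is infinite, then (H) holds.*

By Proposition 4.1, the density $f$ exists and is a.e. positive. Set $\bar f(x)=\int_{-\infty}^xf$. This function tends to infinity, and $\bar f(x)\le C(1+e^x)$ because there is dust.

We call $\log((1-u)/u)$ the *coordinate* of a merger of size $u$. Time can be recovered by counting: under $P$, a.s., for any two non-final mergers,
$$\frac{\#\{\text{mergers between them with coordinate}\le x\}}{\bar f(x)}\xrightarrow[x\to\infty]{}\text{the time between them}. \tag{5.1}$$

### 5.1. Cutting a subtree too early

Take a disjoint pair $(m,m')$, and read the coalescent backwards from the time $t_m$ of $m$. Let $1-e^{-w_s}$ be the proportion of $B_{m'}$ in the dust just before time $t_m-s$. The process $w$ is càdlàg.

We call an earlier merger *outside* if its block is disjoint from $B_{m'}$. To an outside merger with backward time $s$ and coordinate $x$, we give the *modified coordinate* $x-w_{s-}$.

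Let $k$ be an outside merger. In the pruning, move the mark of $m'$ to a time before $k$. The mergers between $k$ and $m$ are now exactly the outside ones. Since $B_{m'}$ has left the dust, their coordinates are the modified ones. Lemma 2.1 therefore gives the following statement, under $Q$ and hence under $P$.

> **(5.2)** Any $P$-almost sure property of the ordered coordinates between two non-final mergers also holds for the modified coordinates of the outside mergers between $k$ and $m$.

Fix a bounded open interval $J\subset(0,\infty)$. Consider the Palm measure of disjoint pairs, that is, the law of the coalescent seen from a pair, summed over all pairs. Under it, $1-e^{-w_0}=(1-u)y$ has the class of $\nu$, by Lemmas 2.2 and 4.2.

We can thus restrict this measure to a part of finite positive mass on which $t_m>1$ and $w_0\in J$, using conditions on $m$ and later mergers only. Let $\mathbf P$ be the normalized restriction. Let $\zeta>0$ be the minimum of 1 and the exit time of $w$ from $J$.

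Under $\mathbf P$, the mergers before $m$ form a Poisson process. By (2.1), the one at backward time $s$ is outside with conditional probability $e^{-w_{s-}}$. So the outside mergers, with their modified coordinates, have intensity
$$e^{-w_s}f(x+w_s)\,dx\,ds \tag{5.3}$$
in the backward filtration. Also, $\eta$ is absolutely continuous. By the Markov property at fixed times, the expected occupation measure of $w$ is therefore absolutely continuous.

**Lemma 5.2.** *There is $\alpha\ge0$ such that $\bar f(x+b)/\bar f(x)\to e^{\alpha b}$ as $x\to\infty$, locally uniformly in $b$.*

*Proof.* Take $J=(b_1,b_2)$, and let $s<\zeta$ be the backward time of an outside merger. A counting process with continuous compensator is a time-changed Poisson process. So, by (5.3), the number of outside mergers in $(0,s)$ with modified coordinate at most $x$ is equivalent in probability to
$$\int_0^se^{-w_r}\bar f(x+w_r)\,dr .$$
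By (5.1) and (5.2), this integral divided by $\bar f(x)$ converges in probability to a finite limit. Since $\bar f$ is increasing,
$$\limsup_{x\to\infty}\frac{\bar f(x+b_1)}{\bar f(x)}\le\liminf_{x\to\infty}\frac{\bar f(x+b_2)}{\bar f(x)},$$
and the left side is finite. As $0<b_1<b_2$ are arbitrary, the ratio converges for all but countably many $b>0$. The characterization and uniform convergence theorems [6, Theorems 1.4.1 and 1.2.1] conclude. ∎

For a function $F$, set $F_b(x)=e^{-\alpha b}F(x+b)$. For a probability measure $K$, set $f_K=\int f_b\,K(db)$. For $n\le\infty$, define
$$d_n(F,\tilde F)^2=\int_{-\infty}^n\big(\sqrt F-\sqrt{\tilde F}\big)^2 .$$
This quantity is jointly convex in $(F,\tilde F)$. For $b\ge0$, we have $d_n(F_b,\tilde F_b)\le d_{n+b}(F,\tilde F)$.

**Lemma 5.3.** *For every $J$ there is an absolutely continuous probability measure $K$ on $\bar J$ such that $d_\infty(f_K,f)<\infty$.*

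*Proof.* We adapt the Hellinger process argument of [9]. Use the clock $t=\int_0^se^{(\alpha-1)w_r}dr$, and keep the notation $w,\zeta$ after this time change. By Lemma 5.2, this is the clock that (5.1) assigns to the modified coordinates.

Let $\mathcal N$ be the point process of the outside mergers with their modified coordinates. Its intensity is now $f_{w_t}(x)\,dx\,dt$. Choose $t_0>0$ with $\mathbf P(\zeta>t_0)>0$.

Under $P$, the mergers preceding a given non-final merger are Poissonian, by the Mecke formula. Apply (5.2) with an outside merger between $t_0$ and $\zeta$. It shows that, on $\{\zeta>t_0\}$, the law of $\mathcal N$ restricted to $[0,t_0]$ is absolutely continuous with respect to the Poisson law $\mathbf P_0$ of intensity $f(x)\,dx\,dt$.

Let $K_t$ be the conditional law of $w_{t-}$ given $\{\zeta\ge t\}$ and the restriction of $\mathcal N$ to $[0,t)$. By disintegration on the predictable $\sigma$-field, we take it to be a predictable function of $\mathcal N$, carried by $\bar J$. Then $\hat f_t=f_{K_t}$ is the intensity of $\mathcal N$ up to $\zeta$, for integrands that are predictable functions of $\mathcal N$.

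Define
$$H_n=\int_0^{t_0}d_n(\hat f_t,f)^2dt,\qquad Z_n=\prod_{(t,x)\in\mathcal N}\sqrt{\frac{\hat f_t(x)}{f(x)}}\ \exp\Big(-\frac12\iint(\hat f_t-f)\Big),$$
where the product and the double integral are over $t\le t_0$ and $x\le n$. Then $Z_ne^{H_n/2}$ is a stochastic exponential under $\mathbf P_0$, and $Z_n^{-1}e^{H_n/2}$ is one under $\mathbf P$ up to time $\zeta$. Hence
$$\mathbf E_0\big[Z_ne^{H_n/2}\big]\le1,\qquad \mathbf E\big[Z_n^{-1}e^{H_n/2};\,\zeta>t_0\big]\le1 .$$
By absolute continuity, both sequences are tight under $\mathbf P$ on $\{\zeta>t_0\}$. So is their product $e^{H_n}$. Thus $H_\infty<\infty$ a.s. on this event.

For some $C$, the set where $t\le\zeta\wedge t_0$ and $d_\infty(\hat f_t,f)\le C$ therefore has positive $dt\otimes\mathbf P$-measure. Let $K$ be the average of $K_t$ over this set. Convexity gives $d_\infty(f_K,f)\le C$. Moreover $K$ is dominated by a multiple of the expected occupation measure of $w$, so it is absolutely continuous. ∎

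### 5.2. Proof of Proposition 5.1

Set $\Omega_n(\delta)=\sup_{0\le b\le\delta}d_n(f_b,f)$. The bound on $\bar f$ gives $\Omega_n(2)\le Ce^{n/2}$ for $n\ge0$.

Let $K$ be given by Lemma 5.3 for $J=(1,2)$. Since $K$ has a density, there is $\delta\in(0,1]$ such that, for $b\le\delta$, it can be coupled with its translate by $b$ with failure probability at most $e^{-6}$. By convexity,
$$d_n((f_K)_b,f_K)\le e^{-3}\,\Omega_{n+3}(2),$$
and the triangle inequality gives
$$\Omega_n(\delta)\le2d_\infty(f_K,f)+e^{-3}\,\Omega_{n+3}(2).$$

Now cover $[0,2]$ by the closures of finitely many intervals $J\subset(0,2)$ of length at most $\delta$. Let $K^J$ be the corresponding measures. For $b\in\bar J$, convexity gives $d_n(f_b,f_{K^J})\le\Omega_{n+2}(\delta)$. Hence, with $C'$ independent of $n$,
$$\Omega_n(2)\le C'+e^{-3}\,\Omega_{n+5}(2).$$
Iterating and using the growth bound, we get $\Omega_\infty(2)<\infty$.

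Put $g=\sqrt f$. If $\alpha=0$, the function $G=\int_0^1g(\cdot+b)\,db$ satisfies $G-g\in L^2$ and $G'=g(\cdot+1)-g\in L^2$. This is (H).

If $\alpha>0$, let $T_bg=e^{-\alpha b/2}g(\cdot+b)$. The operator $T_b$ has norm $e^{-\alpha b/2}$ on $L^2(\mathbb R)$. So $T_kg-g=\sum_{j<k}T_j(T_1g-g)$ converges in $L^2$. The limit $G$ of $T_kg$ is invariant under every $T_b$, since $T_k(T_bg-g)\to0$. Thus $G(x)=c\,e^{\alpha x/2}$. Finally $c>0$ because $\nu$ is infinite, and $\alpha<1$ because there is dust. ∎

## 6. Proof of Theorem 1.2 (ii)

By part (i), we may assume that $\nu$ is infinite. Let $h(z)=f(\log(1/z))/z$ be the density of $\nu$ in the variable $z=u/(1-u)$. Write $d(F,\tilde F)=\|\sqrt F-\sqrt{\tilde F}\|_{L^2(0,\infty)}$. Condition (H) implies that
$$\sigma\mapsto d\big(\sigma^{1+\alpha}h(\sigma\,\cdot),h\big)\ \text{ is locally bounded on }(0,\infty). \tag{6.1}$$

### 6.1. A branching tree

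Let $c_1,c_2,\dots$ be functions supported by $(0,y_0]$. Assume that on this interval
$$c_1>0,\qquad\sum_{j\ge2}8^j|c_j|\le c_1,\qquad\text{and that}\quad\int xc_1(x)\,dx\le\frac14 . \tag{6.2}$$
For $0\le a\le1$, set $\varrho_a=\sum_{j\ge1}a^jc_j$ and $\varrho'_a=\partial_a\varrho_a$. Then $c_1/2\le\varrho'_a\le2c_1$.

We build a discrete tree in which each vertex $v$ has a *mass* $x_v$ and a *level* $a_v\in(0,1)$. The root $\varnothing$ has a standard exponential mass and an independent uniform level. The children of $v$ form a Poisson process with intensity $x_v\varrho'_a(x)\,dx\,da$. By (6.2), the total mass is a.s. finite. We sample i.i.d. vertices proportionally to their masses, and let $X_i$ be the path to the $i$-th one.

Each vertex, the root included, has an edge below it. For now we cut the edges in decreasing order of level. We call $Q_0$ the law of the resulting ranked genealogy.

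The *$a$-cluster* of $v$ consists of $v$ and the descendants reached through vertices of level at most $a$. Let $Z$ be the driftless subordinator with Lévy density $\varrho_a$. If $x_v=x$, the mass $T_x$ of the cluster is distributed as the first passage time of $t-Z_t$ above $x$. Indeed, both have Laplace transform $e^{-x\psi_a^{-1}(\lambda)}$, where
$$\psi_a(\lambda)=\lambda-\int(1-e^{-\lambda x})\varrho_a(x)\,dx .$$
By Kendall's identity [5, Corollary VII.3], if $x$ has density $\phi$, then $T_x$ has density
$$y\mapsto y^{-1}\,\mathbb E\big[(y-Z_y)\,\phi(y-Z_y);\,Z_y<y\big]. \tag{6.3}$$
Let $n_a$ be this function for $\phi=\varrho'_a$. It is positive, and $\int y\,n_a(y)\,dy\le1$.

**Lemma 6.1.** *After multiplying $\Lambda$ by a constant, we can choose $y_0$ and $(c_j)$ satisfying (6.2) such that $\sup_ad(n_a,h)<\infty$.*

*Proof.* The mass of $n_a$ on $(y_0,\infty)$ is bounded, so only $(0,y_0)$ matters.

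*The case $\alpha>0$.* Put $\beta=1-\alpha$ and, on $(0,y_0]$,
$$c_j(x)=\binom{1/\beta}{j}(-\beta)^j\,\frac{x^{j\beta-2}}{\Gamma(j\beta-1)} .$$
Then $c_1(x)=\alpha x^{-1-\alpha}/\Gamma(1-\alpha)$, and (6.2) holds for small $y_0$. By (H), we can normalize $\Lambda$ so that $d(c_1,h)<\infty$.

For $s>-1$, we have
$$\int_0^{y_0}(e^{-\lambda x}-1)\frac{x^{s-1}}{\Gamma(s)}\,dx=\lambda^{-s}-\frac{y_0^s}{\Gamma(s+1)}-\int_{y_0}^\infty e^{-\lambda x}\frac{x^{s-1}}{\Gamma(s)}\,dx .$$
Sum this identity over $s=j\beta-1$ with the above coefficients. The series in the last integral grows at most exponentially in $x$. So, as $\lambda\to\infty$,
$$\psi_a(\lambda)=\psi^*_a(\lambda)-b(a)+O(e^{-\lambda y_0}),\qquad \psi_a^*(\lambda)=(\lambda^\beta-\beta a)^{1/\beta},$$
with $b$ analytic. This expansion can be differentiated in $a$.

Now $-\partial_a\psi^*_a=(\psi^*_a)^\alpha$ and $\psi_a^{-1}(\lambda)\ge\lambda$. Hence
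$$\int(1-e^{-\lambda y})\,n_a(y)\,dy=-(\partial_a\psi_a)\big(\psi_a^{-1}(\lambda)\big)=(\lambda+b(a))^\alpha+b'(a)+O(e^{-\lambda y_0}).$$
The density $c_1(y)e^{-b(a)y}$ has the same expansion, up to an additive constant. So the tail functions of the two densities differ by a constant plus a function whose Laplace transform is $O(e^{-\lambda y_0})$. Such a function vanishes on $(0,y_0)$. Therefore $n_a(y)=c_1(y)e^{-b(a)y}$ on $(0,y_0)$, and the bound follows.

*The case $\alpha=0$.* Let $G_2$ be $\sqrt f$ convolved twice with $\mathbf 1_{[0,1]}$. By (H), $G_2-\sqrt f\in L^2$ and $G_2'$ is bounded. Set $k(x)=G_2(\log(1/x))^2$ and $c_1(x)=k(x)/x$ on $(0,y_0]$, and $c_j=0$ for $j\ge2$.

Then $d(c_1,h)<\infty$, $k(x)\le Cx^{-1/4}$ and $|k'(x)|\le Cx^{-5/4}$. So (6.2) holds for small $y_0$. Moreover
$$\mathbb E[\min(Z_y/y,1)]\le y\int\min(x/y,1)\,c_1(x)\,dx\le Cy^{3/4}.$$
For $y\le y_0$, formula (6.3) then gives
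$$|n_a(y)-c_1(y)|\le Cy^{-1/2}+y^{-1}\,\mathbb E\big[k(y-Z_y);\,y/2<Z_y<y\big].$$
By Kendall's identity, the integral of the last term over $(0,y_0)$ is at most $\int c_1(x)\,\mathbb P(T_x>2x)\,dx$. Since $\mathbb P(T_x>2x)\le\mathbb P(Z_{2x}\ge x)\le Cx^{3/4}$, this is bounded uniformly in $a$. We conclude using $d^2\le\|\cdot\|_{L^1}$. ∎

**Lemma 6.2.** *With this choice, $Q_0\sim P$.*

*Proof.* As in [3, 4], we read the pruning backwards as a growth process. For $a\ge a_\varnothing$, let $\sigma_a$ be the mass of the $a$-cluster of the root. Up to normalization, it is the mass of the dust.

As $a$ increases, a cluster of mass $y$ is added at rate $\sigma_an_a(y)\,dy\,da$. It is attached to a vertex chosen proportionally to its mass. These additions are the non-final mergers in reverse order, with $u/(1-u)=y/\sigma_{a-}$. The rule of attachment is exactly (2.1). So it is enough to compare the ordered sequences of sizes.

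Condition on $(a_\varnothing,\sigma_{a_\varnothing})=(a_0,\sigma_0)$. In the variable $z=u/(1-u)$, the jump intensity is $\sigma^2n_a(\sigma z)\,dz\,da$. We compare it with $\sigma^{1-\alpha}h(z)\,dz\,da$.

Both intensities are a.e. positive. By Lemma 6.1 and (6.1), their distance $d$ is bounded until $\sigma$ exceeds any fixed level. When the Hellinger integral is bounded, the Girsanov exponential is a uniformly integrable martingale [9], and here it is positive. Hence the two dynamics have equivalent laws on the paths that do not explode up to $a=1$.

In the clock $dt=\sigma^{1-\alpha}da$, the second dynamics is a Poisson process with intensity $h(z)\,dz\,dt$. Let $\xi_t$ be the sum of $\log(1+z)$ over its atoms up to time $t$. The process stops at the time $t_*$ given by
$$\int_0^{t_*}e^{(\alpha-1)\xi_t}\,dt=(1-a_0)\,\sigma_0^{1-\alpha},$$
and non-explosion means that $t_*$ exists and is finite.

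By (6.3), the law of $(a_\varnothing,\sigma_{a_\varnothing})$ is equivalent to Lebesgue measure on $(0,1)\times(0,\infty)$. So, given the Poisson process and non-explosion, the law of $t_*$ is equivalent to Lebesgue measure on $(0,\infty)$.

Under $P$, the sizes read backwards form the same Poisson process, stopped at an independent exponential time of parameter $\kappa>0$. The two laws are therefore equivalent. ∎

### 6.2. From levels to Poisson marks

It remains to produce the levels from edge lengths. Fix $q\ge2$. Let $p$ be the density of $e^{qL}$, where $L$ has density $e^{-|l|}/2$ and distribution function $F$.

For $r/2\le r'\le r$ we have $p(r')\le3p(r)$. Hence $p*p\le6p$ and $p^{*j}\le6^{j-1}p$. By (6.2),
$$p_x=\frac1{\varrho_1(x)}\sum_{j\ge1}c_j(x)\,p^{*j}$$
is a probability density.

Keep the tree, the masses and the sample, and forget the levels. Give the edges independent lengths $r_v$, with density $p$ for the root and $p_{x_v}$ for the other vertices. Call this random tree $\mathcal T_q$.

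The first mark on the edge of $v$ falls at time $E_v/r_v$, where $E_v$ is a standard exponential variable. Let $\hat p$ be the Laplace transform of $p$, and set $a_v=\hat p(E_v/r_v)$. Given the masses, these variables are independent. The root has a uniform one, and for the other vertices
$$\mathbb P(a_v\le a)=\frac{\varrho_a(x_v)}{\varrho_1(x_v)} .$$
So they have the law of the levels in Section 6.1, whatever $q$ is. Since $\hat p$ is decreasing, the pruning of $\mathcal T_q$ has law $Q_0$.

With $E$ an independent standard exponential variable, $\hat p(\theta)=\mathbb E\,F(q^{-1}\log(E/\theta))$. As $F$ is Lipschitz,
$$\mathbb E\big|a_v-F(q^{-1}\log r_v)\big|\le C/q. \tag{6.4}$$

Let $\Delta=(dP/dQ_0)(R)>0$. It is a function of the masses, the sample and the levels, whose joint law does not depend on $q$. We can approximate it in $L^1$ by bounded functions that depend on finitely many levels and are uniformly Lipschitz in them. Then (6.4) shows that $\Delta_q=\mathbb E[\Delta\mid\mathcal T_q]$ satisfies $\mathbb E|\Delta_q-\Delta|\to0$ as $q\to\infty$.

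Weight the law of $\mathcal T_q$ by $\Delta_q$. Given the tree, the marks are still Poissonian. The new law $Q$ of the ranked genealogy has the positive density $\mathbb E[\Delta_q\mid R]$ with respect to $Q_0$. Hence $Q\sim P$ and $\|Q-P\|_{TV}\le\mathbb E|\Delta_q-\Delta|$, which is at most $\varepsilon$ for $q$ large. This proves Theorem 1.2 (ii), and completes the proof of Theorem 1.1. ∎
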